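# On the Convergence of the Transient and Steady State Fluctuation Theorems without Uniform Hyperbolicity.

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compare the *Transient* and *Steady State* Fluctuation Theorems for smooth reversible maps, in any dimension, whose steady state is an SRB measure with nonzero Lyapunov exponents. Suppose the steady state is unique. On trajectory segments whose end points are regular in Pesin's sense, the Steady State Theorem then holds with a time independent error if and only if the steady state is homoclinically related to its time reverse. If, in addition, the probability of a long irregular stretch decays at a rate exceeding the maximal phase space contraction, no selection of segments is needed. The integrated forms of the two Theorems then converge to each other at rate $1/n$, where $n$ is the observation time.

PACS numbers: 05.20.-y, 05.45.-a, 05.70.Ln

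The Fluctuation Theorem (FT) [1-3] compares the probabilities of opposite values of the entropy production. Its *Transient* form (TFT) [2] is an identity for any reversible dynamics. Its *Steady State* form (SSFT) was proved by Gallavotti and Cohen [3] for Anosov systems. Ayton and Evans [4] gave numerical evidence that the first converges to the second when the steady state is unique, while Cohen and Gallavotti [5] showed that some further hypothesis is needed. Searles, Rondoni and Evans [6] derived the SSFT from an assumed bound on correlations of the dissipation. Equality of the transient and steady state generating functions has been proved for Anosov maps [7] and for the weakly driven Lorentz gas [8]. A fluctuation symmetry is also known for expansive maps with specification [9]; see [10] for a recent account. To our knowledge, no result covers general steady states with nonzero Lyapunov exponents, for which expansion rates and angles can degenerate.

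In this Letter we will treat that class. Theorem 1 gives a necessary and sufficient condition for the SSFT on regular segments. Theorem 2 removes the selection of segments under one tail estimate and proves the convergence tested in [4], with a rate. We finish with a dissipative example that is not Anosov.

As in [3], time is discrete. Let $f$ be a $C^2$ diffeomorphism of a closed Riemannian manifold $M$ with normalised volume $m$. Let $\iota$ be an isometric involution with $\iota f\iota=f^{-1}$. Put

$$\sigma=-\ln|\det Df|,\qquad \hat\sigma=\max|\sigma|,\qquad \Sigma_n=\sum_{j=0}^{n-1}\sigma\circ f^j .$$

The involution $\iota f^n$ changes the sign of $\Sigma_n$ and has Jacobian $e^{-\Sigma_n}$. On any set $E$ that it preserves we therefore have the TFT,

$$\int_E h(\Sigma_n)\,dm=\int_E h^*(\Sigma_n)\,dm,\qquad h^*(t)=e^{-t}h(-t).\tag{1}$$

Let $p_-$ and $p_+$ be the probabilities of $\Sigma_n\le0$ and $\Sigma_n\ge0$, and let $\phi$ be the mean of $e^{-\Sigma_n}$ given $\Sigma_n\ge0$. The integrated TFT reads $p_-/p_+=\phi$. With T and SS labelling the two ensembles, the tests of [4] are

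$$Y_{SS}=\frac{\ln(p_-/p_+)_{SS}}{\ln\phi_{SS}},\qquad Z_p=\frac{\ln(p_-/p_+)_{SS}}{\ln(p_-/p_+)_T},\qquad Z_\phi=\frac{\ln\phi_{SS}}{\ln\phi_T}.$$

The steady state $\mu$ is an ergodic SRB measure with exponents of both signs and none equal to zero. Its time reverse is $\mu^-=\iota_*\mu$, and $\sigma_+=\int\sigma\,d\mu$. We call $\mu$ *unique* if the time averages of $m$-almost every orbit converge to it. Constants $C$ never depend on $n$, and $\asymp$ means equality up to such a factor.

Fix $\chi>0$ with $2\chi$ smaller than the modulus of every exponent. Fix $0<\epsilon\le\chi/4$ small enough for Pesin theory [11]; the restriction depends only on $\chi$, the dimension and $\|Df^{\pm1}\|$. For an invariant splitting $E^s\oplus E^u$ along an orbit, with both summands nonzero and projections $\pi^s,\pi^u$, put

$$K(x)=\sup_{j\ge0}\,e^{\chi j}\max\big(\|Df^j\pi^s_x\|,\|Df^{-j}\pi^u_x\|\big).$$

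The *Pesin block* $\Lambda_\ell$, $\ell\ge1$, consists of the points admitting a splitting with $K(f^jx)\le\ell e^{\epsilon|j|}$ for all $j\in\mathbb Z$. Its points are called *regular*. The block is compact and $\iota$-invariant, and its splitting is unique and continuous. Replacing $\chi$ by $2\chi$ defines $K'$ and $\Lambda'_\ell\subset\Lambda_\ell$. We have $\mu(\Lambda'_\ell)\to1$ as $\ell\to\infty$.

Let $\Gamma_\ell$ be the support of $\mu$ restricted to $\Lambda_\ell$. The invariant set $\Gamma=\bigcup_\ell\Gamma_\ell$ is the regular part of the attractor. Our first condition is that it meets its time reverse:

$$\Gamma\cap\iota\Gamma\ne\emptyset.\tag{R}$$

The transient ensemble $m_0$ is normalised volume on $\Gamma$. Under (R), the proof of Lemma 4 shows that $m_0=m$ whenever almost every point is regular and lies on the stable manifold of a $\mu$-typical point. For an interval $J$, let $J^\eta$ be its closed $\eta$-neighbourhood, and write

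$$\nu_{n,\ell}(J)=\nu\{x\in\Lambda_\ell:\ f^nx\in\Lambda_\ell,\ \Sigma_n(x)\in J\}.$$

**Theorem 1.** *(a) Assume (R). Then $\iota\Gamma=\Gamma$ and $m(\Gamma)>0$. For every $\ell$ there is $L$, and for every $\eta>0$ there is $C$, such that for all $n$, all intervals $J$, all real $a$ and $\nu,\nu'\in\{\mu,m_0\}$,*

$$\nu_{n,\ell}(J)\le C\,\nu'_{n,L}(J^\eta),\tag{2}$$

$$\mu_{n,\ell}\big([-a-\eta,-a+\eta]\big)\le Ce^{-a}\,\mu_{n,L}\big([a-2\eta,a+2\eta]\big).\tag{3}$$

*(b) If $\mu$ is unique and (R) fails, then (3) fails for all large $\ell$.*

*(c) Condition (R) holds if and only if $\mu$ and $\mu^-$ are homoclinically related.*

The relation in (c) is that of [12]. It means that, on sets of positive measure, the unstable manifolds of each measure meet the stable manifolds of the other transversally. For a transitive $C^\infty$ surface diffeomorphism, all ergodic measures of positive entropy are related [12, Theorems 1 and 2], so (R) is automatic there.

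Applied to $a$ and $-a$, (3) gives both sides of the SSFT. The selected segments have probability at least $2\mu(\Lambda_\ell)-1$, which tends to 1 with $\ell$. Even without selection, (3) gives $\mu(|\Sigma_n/n+\sigma_+|<\delta)\ge e^{-n\sigma_+-o(n)}$ for each $\delta>0$.

Our second condition is that, for some $\ell_0$ and $\gamma>0$,

$$\mu\{x:\ f^jx\notin\Lambda'_{\ell_0}\text{ for }0\le j<k\}\le Ce^{-\gamma k}\quad\text{for all }k.\tag{E}$$

Tails of this kind appear in the theory of strong positive recurrence of Buzzi, Crovisier and Sarig [13]. Write $\langle h\rangle^{SS}_n=\int h(\Sigma_n)\,d\mu$ and $\langle h\rangle^T_n=\int h(\Sigma_n)\,dm_0$.

**Theorem 2.** *Assume (R), and (E) with $\gamma>\gamma_0:=(1+2\beta)\hat\sigma$ for some $\beta\ge0$.*

*(a) Uniformly over all $h>0$ for which $\ln h$ has slopes in $[-1-\beta,\beta]$,*

$$\langle h\rangle^{SS}_n\asymp\langle h\rangle^T_n=\langle h^*\rangle^T_n\asymp\langle h^*\rangle^{SS}_n .$$

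*(b) For $-\beta\le\alpha\le1+\beta$, the limit $e(\alpha)=\lim n^{-1}\ln\langle e^{-\alpha t}\rangle_n$ exists, is the same in both ensembles, and satisfies $e(\alpha)=e(1-\alpha)$.*

*(c) If $\sigma_+>0$, then $Y_{SS}$, $Z_p$ and $Z_\phi$ are all $1+O(1/n)$.*

A transitive reversible Anosov map satisfies (R), and (E) for every $\gamma$.

The proofs exchange the futures of two nearby orbits. This replaces the Gibbs property used in [3,7]. We use two standard facts [11,14], with constants depending on the block.

(P1) Each $x\in\Lambda_\ell$ has stable and unstable discs $W^s(x),W^u(x)$ of uniform size, varying continuously with $x$. Distances in $W^s(x)$ shrink by a factor $Ce^{-\chi j/2}$ in $j$ steps. If $f^jx\in\Lambda_\ell$ and $j$ is large, then $f^jW^s(x)\subset W^s(f^jx)$. The same holds for $W^u$ in negative time. For nearby $z,x\in\Lambda_\ell$ the point $[z,x]=W^u(z)\cap W^s(x)$ is defined and depends continuously on $z,x$. It has the past of $z$ and the future of $x$.

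(P2) Let $R\subset\Lambda_\ell$ be compact and of small diameter. Identify $[R,R]$ with the product of its set of unstable discs and its set of stable discs. Measure the first factor by the volume $\lambda^s$ of its crossings with one stable disc, and the second by the volume $\lambda^u$ of its crossings with one unstable disc. Then, on $[R,R]$,

$$\mu\asymp\kappa\otimes\lambda^u,\qquad m\asymp\lambda^s\otimes\lambda^u,\qquad \mu^-\asymp\lambda^s\otimes\kappa'$$

for some measures $\kappa,\kappa'$. A union of the stable discs has volume comparable to its $\lambda^u$ measure. These statements express the bounded Jacobians of the holonomies and the bounded densities of the SRB conditional measures.

Since $\mu$ and $m$ share the factor $\lambda^u$, for $\nu,\nu'\in\{\mu,m\}$ and $u,v\ge0$ we get

$$\int_R\int_R u([x,z])\,v([z,x])\,d\nu(x)\,d\nu'(z)\le C\int_{[R,R]}u\,d\nu\int_{[R,R]}v\,d\nu'.\tag{4}$$

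We must know that exchanged orbits stay regular. We use the classical perturbation method for exponential dichotomies [15]. Along a regular orbit $x_j=f^jx$, let $G(k,j)$ be $Df^{k-j}\pi^s_{x_j}$ for $k\ge j$ and $-Df^{k-j}\pi^u_{x_j}$ for $k<j$. Then $w_k=G(k,j)v$ is the unique bounded solution of

$$w_{k+1}-Df(x_k)w_k=\delta_{k+1,j}\,v .$$

Complementary projections have equal norms, so $K(x_j)=\sup_ke^{\chi|k-j|}\|G(k,j)\|$. Conversely, suppose this equation has unique bounded solutions and they decay exponentially. Then the $G(j,j)$ are the projections of an invariant splitting. We identify tangent spaces by parallel transport along shortest geodesics.

**Lemma 1.** *Let $z,x\in\Lambda_\ell$ be close enough. Put $p_j=f^jz$ for $j<0$ and $p_j=f^jx$ for $j\ge0$. Then $y=[z,x]$ is regular and $K(f^jy)\le4\ell K(p_j)$. In particular $y\in\Lambda_{4\ell^2}$, and $y\in\Gamma_{4\ell^2}$ if $z,x\in\Gamma_\ell$.*

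*Proof.* Take the derivatives along $(p_j)$. Join them at time 0 by a linear map, close to parallel transport, that carries the splitting at $z$ to the splitting at $x$. This sequence has a Green function with $\|G_0(k,j)\|\le2\ell K(p_j)e^{-\chi|k-j|}$.

The derivatives along $y$ differ from it by maps $B_j$ with $\|B_j\|\le o(1)e^{-\chi|j|/2}$ as $d(z,x)\to0$. Hence we may assume

$$2\ell e^\chi\sum_jK(p_{j+1})\|B_j\|\le\tfrac12 .$$

The operator $w\mapsto\sum_iG_0(\cdot,i+1)B_iw_i$ then has norm at most $1/2$, both in the supremum norm and in each norm $\sup_ke^{\chi|k-j|}|w_k|$. The first bound gives uniqueness of bounded solutions. The second, through the Neumann series, gives the estimate on $K$.

Finally, if $z,x\in\Gamma_\ell$, their neighbourhoods in $\Lambda_\ell$ have positive $\mu$ measure. By (P2), so does the bracket of these neighbourhoods. ∎

Let $I$ be an integer interval with at least one finite end, and let $d_j$ be the distance from $j$ to its finite ends. We say that $y$ *shadows* $x$ on $I$ with accuracy $a$ if $d(f^jx,f^jy)\le ae^{-\chi d_j/2}$ for $j\in I$. Sums of $\sigma$ over subintervals of $I$ then differ by at most $Ca$.

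**Lemma 2.** *Suppose $y$ shadows $x$ on $I$ with accuracy $a$, and the orbit of $x$ lies in $\Lambda_L$ at the finite ends of $I$. There are $L'$ and $i_0$, depending only on $L$ and $a$, such that for $i\in I$:*

*(a) if $f^iy\in\Lambda_L$, then $f^ix\in\Lambda_{L'}$;*

*(b) if $f^iy\in\Lambda'_\ell$ and $d_i\ge i_0$, then $f^ix\in\Lambda_{2\ell}$.*

*Proof.* Let $(\chi_*,K_*)$ be $(\chi,K)$ in case (a) and $(2\chi,K')$ in case (b). Fix $j\in I$ and a unit vector $v$. Put $w_k=G_y(k,j)v$ on $I$ and $w_k=0$ elsewhere. This sequence solves the equation for $G_x(\cdot,j)v$ up to errors

$$|e_p|\le Ce^{-\chi d_p/2}K_*(y_j)e^{-\chi_*|p-j|},$$

including the errors from the cut-off. By uniqueness, $w=G_x(\cdot,j)v+\sum_pG_x(\cdot,p)e_p$. Since $K(x_p)\le Le^{\epsilon d_p}$ for all $p$,

$$K(x_j)\le K_*(y_j)\Big[1+C\sum_pe^{-\chi d_p/4}e^{-(\chi_*-\chi)|p-j|}\Big].$$

The bracket is bounded. For $j\notin I$ we have $d_j\le|j-i|$. This proves (a).

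In case (b) the bracket is at most $1+Ce^{-\chi d_j/4}$, hence at most 2 once $d_j\ge j_0$, say. For all remaining $j$ we have $|j-i|\ge d_j+d_i-2j_0$. Thus $Le^{\epsilon d_j}\le e^{\epsilon|j-i|}$ when $d_i$ is large. ∎

Fix $\ell_0$ with $\mu(\Lambda'_{\ell_0})>0$, taken from (E) when that is assumed. Fix $q$ in the support of $\mu$ restricted to $\Lambda'_{\ell_0}$. By ergodicity and Lemma 2(b), a regular point on the stable manifold of a $\mu$-typical point comes arbitrarily close to $q$ within $\Lambda_{2\ell_0}$, at arbitrarily late times. We say that it *returns to $q$*. The same holds in negative time for unstable manifolds, and for $\mu^-$ with $\iota q$ in place of $q$.

**Lemma 3.** *Let $\nu\in\{\mu,m\}$, and let $S$ be the support of $\nu$ restricted to $\Lambda_{\ell_1}$. There is $c=c(\ell_1)$ with the following property. Suppose the orbit of $x\in\Lambda_\ell$ approaches $S$ within $\Lambda_{\ell_1}$ along times $-N_1\to-\infty$ and $N_2\to\infty$. Then $x$ lies in the support of $\nu$ restricted to $\Lambda_{c\ell}$.*

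*Proof.* Choose sets $Z_1,Z_2\subset\Lambda_{\ell_1}$ of positive $\nu$ measure close to $f^{-N_1}x$ and $f^{N_2}x$. By (P2), $[f^{N_2}x,Z_2]$ has positive volume in $W^u(f^{N_2}x)$. Its preimage $Q$ under $f^{N_1+N_2}$ therefore has positive volume in $W^u(f^{-N_1}x)$. It lies close to $f^{-N_1}x$, and in $\Lambda_{4\ell_1^2}$ by Lemma 1.

By (P2) again, $f^{N_1}[Z_1,Q]$ has positive $\nu$ measure. The two applications of Lemma 1 show that its points $y$ satisfy

$$K(f^jy)\le64\ell_1^3\max\big(K(f^jx),\ell_1e^{\epsilon|j|}\big).$$

So they lie in $\Lambda_{c\ell}$ with $c=64\ell_1^4$. By (P1), $d(x,y)\le C(e^{-\chi N_1/2}+e^{-\chi N_2/2})$, which tends to zero. ∎

**Lemma 4.** *Assume (R). Then $\iota\Gamma=\Gamma$ and $m(\Gamma)>0$. For every $\ell$ there is $L$, and for every $\delta>0$ there is $C$, with the following property. Let $w,u,v\ge0$ satisfy $w(x)\le u(y)v(y')$ whenever $x\in\Lambda_\ell$ and $y,y'\in\Lambda_L$ shadow $x$ with accuracy $\delta$ on $(-\infty,0]$ and $[0,\infty)$ respectively. Then for $\nu,\nu'\in\{\mu,m_0\}$,*

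$$\int_{\Lambda_\ell}w\,d\nu\le C\int u\,d\nu\int v\,d\nu'.\tag{5}$$

*Proof.* By (R), some $\Gamma_{\ell'}\cap\iota\Gamma_{\ell'}$ contains a point. Almost every orbit for $\mu^-$ approaches that point within $\Lambda_{\ell'}$ in both time directions. Lemma 3 gives $\iota\Gamma_\ell\subset\Gamma_{c\ell}$ for every $\ell$, so $\iota\Gamma=\Gamma$.

It follows that every neighbourhood of a point of $\Gamma_\ell$ contains subsets $Z^+,Z^-$ of $\Gamma_{c^2\ell}$ with $\mu(Z^+)>0$ and $\mu^-(Z^-)>0$. By (P2), $[Z^-,Z^+]$ has positive volume. By Lemma 1, it lies in $\Gamma_{4c^4\ell^2}$. In particular $m(\Gamma)>0$.

Next, $m$-almost every point of $\Gamma$ returns to $q$. Otherwise there is a small set $X\subset\Gamma_{\ell'}$ of positive volume, for some $\ell'$, whose points do not. For a nearby $Z\subset\Gamma_{\ell'}$ with $\mu(Z)>0$, the set $[Z,X]$ has positive $\mu$ measure. Some point of $X$ then lies on the stable manifold of a typical point, which is a contradiction. By reversal, almost every point of $\Gamma$ returns to $\iota q\in\Gamma$ in negative time. Lemma 3 now shows that the restrictions of both $\mu$ and $m_0$ to $\Lambda_\ell$ are carried by one set $\Gamma_{\ell_1}$.

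Cover $\Gamma_{\ell_1}$ by finitely many small closed balls centred on it. By the second paragraph there is $\ell_2\ge\ell_1$, independent of their radius, such that each ball meets $\Gamma_{\ell_2}$ in a set $R$ of positive measure for $\mu$, $\mu^-$ and $m$. Put $L=4\ell_2^2$, so that $[R,R]\subset\Gamma_L$. Insert $w(x)\le u([x,z])v([z,x])$ into (4), divide by $\nu'(R)$, and sum over the balls. ∎

In this last step $z$ may be confined to any subset of $R$ of positive $\nu'$ measure. We will use this freedom once.

*Proof of Theorem 1(a).* Take $\delta\le1$ so small that shadowing changes $\Sigma_n$ by at most $\eta$. Let $w$ be the indicator of $\{f^nx\in\Lambda_\ell,\ \Sigma_n\in J\}$ and let $u=1$. By Lemma 2(a), both $y'$ and $f^ny'$ lie in a block depending only on $\ell$. So (5) gives (2).

To obtain (3), pass from $\mu$ to $m_0$ by (2). Apply (1) on $\Gamma\cap\Lambda_L\cap f^{-n}\Lambda_L$, which $\iota f^n$ preserves. Then return to $\mu$ by (2). Use $\eta/2$ in both passages. ∎

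*Proof of Theorem 1(b).* Put $E_n=\Gamma_\ell\cap f^{-n}\Gamma_\ell$ and $I_n(\ell)=\int_{E_n}e^{-\Sigma_n}d\mu$. Summing (3) over $a\in2\eta\mathbb Z$ would give $2\mu(\Lambda_\ell)-1\le CI_n(L)$. It therefore suffices to show that the Cesàro means of $I_n(\ell)$ tend to zero for every $\ell$.

Suppose first that $m(\Gamma)=0$. Let $W_n$ be the union of the stable discs through $E_n$. By (P1) and (P2),

$$I_n\le C\int_{W_n}e^{-\Sigma_n}dm=C\,m(f^nW_n).$$

The set $f^nW_n$ lies within $Ce^{-\chi n/2}$ of the compact null set $\Gamma_\ell$. Hence $I_n\to0$.

Suppose now that $m(\Gamma)>0$. Lemma 3 with $\nu=m$, applied to $\mu$-typical points, puts $\Gamma_\ell$ in the support of $m$ restricted to some $\Lambda_{c\ell}$. Put $L=4(c\ell)^2$. Since (R) fails, we can choose $0<r<d(\Gamma_\ell,\iota\Gamma_L)$. The compact set $F=\{y\in\Lambda_L:d(y,\Gamma_\ell)\le r\}$ then satisfies $\mu(\iota F)=0$. Using (4) on finitely many small balls,

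$$I_n\le C\int_Fe^{-\Sigma_n}dm=C\,m(f^nF)=C\,m(f^{-n}\iota F).$$

By uniqueness, the upper limit of the Cesàro means is at most $C\mu(\iota F)=0$. ∎

*Proof of Theorem 1(c).* Under (R), (P1) supplies the transverse intersections. Conversely, let $y_1$ be a transverse intersection of a $\mu$-typical unstable manifold with a $\mu^-$-typical stable manifold. Let $y_2$ be one with the measures interchanged. The two transversalities force $\dim E^s=\dim E^u$.

Both points are regular. To see this, repeat the proof of Lemma 1 with any joining map that respects the splittings. The weighted series of the $B_j$ converges, so the Neumann series absorbs all $B_j$ with $|j|>N$, for some $N$. It preserves the rank of the projections, by continuity along the perturbations $tB$, $0\le t\le1$. Hence the vectors bounded in the future, or in the past, are exactly those tangent to the stable, or unstable, manifold. By transversality there is no nonzero bounded solution.

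The remaining $B_j$ contribute a finite linear system for $(w_j)_{|j|\le N}$, which is therefore invertible. Solving it gives $\|G(k,j)\|\le CK(p_j)e^{-\chi|k-j|}$, as required.

Now $y_1$ returns to $\iota q$ in positive time, and $y_2$ does so in negative time. The points $[f^ay_1,f^{-b}y_2]\in\Lambda_{16\ell_0^2}$ thus come arbitrarily close to $\iota q$ for suitable $a,b$. They return to $q$ in both time directions, so by Lemma 3 they lie in one closed set $\Gamma_L$. Hence $\iota q\in\Gamma\cap\iota\Gamma$. ∎

*Proof of Theorem 2(a).* Put $\ell=2\ell_0$. Fix $\delta\le1$ so that shadowing with accuracy $\delta$ changes sums of $\sigma$ by at most 1. Define

$$X_k=\{x\in\Lambda_\ell:\ f^{-i}x\notin\Lambda_\ell\text{ for }1\le i\le k\}.$$

Let $U_k$ be the set of points of $\Lambda_L$ that shadow some point of $X_k$ on $(-\infty,0]$ with accuracy $\delta$. Such sets are analytic, hence measurable. By Lemma 2(b), points of $U_k$ avoid $\Lambda'_{\ell_0}$ at the times $-k,\dots,-i_0$. So (E) gives $\mu(U_k)\le Ce^{-\gamma k}$.

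The same bound holds for $m_0(U_k)=m_0(\iota U_k)$. Indeed, (5) at level $L$ with $u=1$ bounds it by $C$ times the $\mu$ measure of the points that shadow $\iota X_k$ on $[0,\infty)$ with accuracy $2\delta$. Lemma 2(b) and (E) apply to those points too.

Now use (5) with $u=1_{U_k}$. For any $H>0$ with $\ln H$ Lipschitz of constant $1+\beta$,

$$\int_{X_k}H(\Sigma_n)\,d\nu\le Ce^{-\gamma k}\int H(\Sigma_n)\,d\nu',\qquad \nu,\nu'\in\{\mu,m_0\}.\tag{6}$$

The slope condition on $h$ gives

$$\max(e^b,e^{-b'})\,h(t+b)\le e^{\gamma_0k}h(t+b')\qquad\text{for }|b|,|b'|\le\hat\sigma k.\tag{7}$$

Almost every orbit of either ensemble visits $\Lambda_\ell$. The points whose first visit occurs at time $k\ge0$ form the set $f^{-k}X_k$. Put $k'=\min(k,n)$. For $x\in X_k$ we have $\Sigma_n(f^{-k}x)=b+\Sigma_{n-k'}(x)$, where $b=\Sigma_{k'}(f^{-k}x)$.

In the transient ensemble, the change of variables to $x$ has Jacobian at most $e^{b+\hat\sigma(k-k')}$. Apply (6) to $H(t)=\max_{|b|\le\hat\sigma k'}e^bh(t+b)$, and then (7) with $b'=\Sigma_n-\Sigma_{n-k'}$. This yields

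$$\int_{f^{-k}X_k}h(\Sigma_n)\,dm_0\le Ce^{-(\gamma-\gamma_0)k}\langle h\rangle^{SS}_n.\tag{8}$$

In the steady state, apply (6) to $H(t)=\max_{|b|\le\hat\sigma k'}h(t+b)$. Then change variables by $f^{k'}$ and use (7) with $b'=\Sigma_{k'}$:

$$\int_{f^{-k}X_k}h(\Sigma_n)\,d\mu\le Ce^{-\gamma k}\int H(\Sigma_{n-k'}\circ f^{k'})\,e^{-\Sigma_{k'}}dm_0\le Ce^{-(\gamma-\gamma_0)k}\langle h\rangle^T_n .$$

Summing over $k$ gives $\langle h\rangle^{SS}_n\asymp\langle h\rangle^T_n$. The function $h^*$ satisfies the same slope condition, and (1) holds on $\Gamma$. ∎

*Proof of Theorem 2(b).* Put $F_n(\alpha)=\int e^{-\alpha\Sigma_n}d\mu$. By (a), $F_n(\alpha)\asymp F_n(1-\alpha)$, and therefore $F_{n-k}(\alpha)\le Ce^{|1-\alpha|\hat\sigma k}F_n(\alpha)$. We claim that

$$F_{n+n'}\le CF_nF_{n'}.\tag{9}$$

Consider the segment $[-n,n')$, and fix the consecutive visits $-i<0\le k$ to $\Lambda_\ell$. Put $i'=\min(i,n)$ and $k'=\min(k,n')$. The steps between the visits contribute a factor at most $e^{|\alpha|\hat\sigma(i'+k')}$.

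Applying (5) at time $k$ splits off the factor $F_{n'-k'}$. By Lemma 2(a), the remaining orbit lies in a fixed block at time $-i$. Applying (5) there splits off $F_{n-i'}$. What remains is the measure of the orbits that shadow, with accuracy $2\delta$, an excursion from $\Lambda_\ell$ of length $i+k$. By Lemma 2(b) and (E), it is at most $Ce^{-\gamma(i+k)}$.

Since $|\alpha|+|1-\alpha|\le1+2\beta$, the pair $(i,k)$ contributes at most $Ce^{-(\gamma-\gamma_0)(i+k)}F_nF_{n'}$. Summation gives (9). The limit exists by subadditivity, and (a) gives the other assertions. ∎

*Proof of Theorem 2(c).* We may take $\beta=0$. Put

$$g_-=1_{t\le0},\qquad g_+=e^{-t}1_{t\ge0},\qquad h_0=\min(1,e^{-t}),\qquad M_n=\langle h_0\rangle^T_n .$$

In either ensemble $p_-=\langle g_-\rangle_n$ and $p_+\phi=\langle g_+\rangle_n$. By (a), these are at most $CM_n$. By (1), $\langle g_\pm\rangle^T_n\ge M_n/2$.

The sequence $M_n$ decays exponentially. Indeed, $e^{-\Sigma_n/2}\to0$ $\mu$-almost everywhere, and this sequence is bounded in $L^2(\mu)$ because $F_n(1)\le C$. Hence $F_n(1/2)\to0$, and (9) makes the decay exponential. Finally, $M_n\le CF_n(1/2)$.

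It remains to bound $\langle g_\pm\rangle^{SS}_n$ from below. Decompose $\langle g_\pm\rangle^T_n$ by first visits. By (8) and (a), the terms with $k>k_0$ total at most $M_n/4$, for some fixed $k_0$. With $b=2\hat\sigma k_0$, the other terms give

$$M_n\le C\int_{\Lambda_\ell}\tilde g_\pm(\Sigma_n)\,dm_0,\qquad \tilde g_-=1_{t\le b},\quad \tilde g_+=e^{-t}1_{t\ge-b}.$$

Each set $R$ in the proof of Lemma 4 contains $\mu$-typical and $\mu^-$-typical points near its centre. Along these, $\Sigma_N(f^{-N}z)$ tends to $+\infty$ and $-\infty$ respectively. Since $R$ is a piece of the support of $\mu$ in a block, continuity gives one large $N$ such that every $R$ contains sets of positive $\mu$ measure on which $\pm\Sigma_N(f^{-N}z)\ge b+2$.

Confine $z$ to these sets. Then $y'=[z,x]$ satisfies $\tilde g_\pm(\Sigma_n(x))\le Cg_\pm(\Sigma_{N+n}(f^{-N}y'))$. By (5) and stationarity,

$$M_{n+N}\le e^{\hat\sigma N}M_n\le C\langle g_\pm\rangle^{SS}_{n+N}.$$

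Thus $p_+\to1$, and each of the four logarithms in $Y_{SS},Z_p,Z_\phi$ equals $\ln M_n+O(1)$. Since $|\ln M_n|$ grows at least linearly, the result follows. ∎

We now give the example, on $\mathbb T^2\times\mathbb T^2$. Let $A_0=\begin{pmatrix}N&-1\\1&0\end{pmatrix}$ with $N$ large. It is reversed by the coordinate exchange $\tau$. Let $A=kA_0\tau k^{-1}\tau$, where $k$ is a diffeomorphism $C^2$ close to the identity that fixes 0. Choose $k$ so that some periodic orbit of $A$ contracts area. Then $A$ is a reversible Anosov map with singular SRB measure $\mu_A$.

Let $0\le b_0\le1$ be a smooth bump supported in a small disc $U$ around 0, with $b_0(0)=1$. Put $b(\xi)=b_0(\xi)b_0(\tau A\xi)$ and $a_\xi(t)=t-b(\xi)\sin(2\pi t)/2\pi$. These shears are modelled on Lewowicz's map [16]. On the second torus define

$$H_\xi(y)=(y_1+a_\xi(y_2),y_2),\qquad V_\xi(y)=(y_1,y_2+a_\xi(y_1)),$$

$$D(y)=(y_1,y_2+F_e\sin^2 2\pi y_2),\qquad \rho(y)=(y_1,-y_2),$$

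and set

$$f(\xi,y)=\big(A\xi,\ DH_\xi V_\xi H_\xi\,\rho D^{-1}\rho\,(y)\big),\qquad \iota=\tau\times\rho .$$

Then $f$ is reversible. Its fibre derivative at the fixed point 0 is the identity, so $f$ is not Anosov. We scale up lengths in the base so that the bounds on $Df^{\pm1}$, and hence $\epsilon$, do not depend on $U$.

For small $F_e$, the fibre derivatives preserve the cone $v_1v_2\ge0$ and shrink its $\ell^1$ norms by at most a factor 2. Outside $U$ they at least double these norms and map the cone into a fixed strictly smaller one. Their inverses act likewise on $v_1v_2\le0$. The base directions dominate the fibre.

Call a time *good* if, for all $t\ge0$, the base orbit visits $U$ at most $\theta t$ times within distance $t$ of it. Suppose time 0 is good. Starting from time $j$, the contraction over $t$ steps along the invariant fibre lines is then at most $C2^{-t}4^{\theta(|j|+t)}$. The angle between these lines is at least $C^{-1}e^{-C\theta|j|}$, as one sees by going back to the last step outside $U$. With $\chi=\frac14\ln2$ and $\theta$ small, every point over a good base point therefore lies in one block $\Lambda'_{\ell_0}$.

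If $[0,k)$ contains no good time, cover it by offending intervals with overlap at most 2. Their union is an interval containing $[0,k)$ in which $U$ has frequency at least $\theta/6$. Take $U$ of area much smaller than $\theta$. The large deviation bound for Anosov maps [17], summed over such intervals, gives probability at most $Ce^{-\gamma k}$. By continuity of the pressure, $\gamma>0$ can be chosen uniformly for $A$ near $A_0$.

Almost every point of a typical unstable leaf thus returns to a Pesin block with positive frequency. By Ben Ovadia's theorem [18], this implies that an ergodic hyperbolic SRB measure $\mu$ exists. Its basin has positive volume, so its base marginal is $\mu_A$, and (E) follows. Since $\mu$ is singular, $\sigma_+>0$ [19].

To check (R), take an unstable manifold typical for either of $\mu,\mu^-$ and a stable manifold typical for the other. Their base leaves meet on a dense set, so they meet at some $\xi$ with $\xi,A^{-1}\xi\notin U$. In the fibre over $\xi$ the two manifolds contain complete curves, one increasing and one decreasing, with slopes bounded away from 0 and $\infty$. These curves cross transversally, and Theorem 1(c) applies. For $A$ close to $A_0$ and $F_e$ small we have $\hat\sigma<\gamma$, so all the hypotheses of Theorem 2 hold.

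In summary, for a unique steady state with nonzero exponents, the SSFT on regular segments is decided by whether the regular parts of the attractor and the repeller meet. When they do, and irregular stretches are rare enough, the full transient and steady state averages of Theorem 2 agree within a constant factor at all times. The three tests of [4] then obey a common $O(1/n)$ bound. We do not claim that (E) is necessary or that this rate is optimal. Our results concern smooth maps, and the hypotheses have not been verified for a molecular fluid such as the Poiseuille flow of [4].
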